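# Quadratic effective action and bosonization in insulators without a gap

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that, for independent electrons in a stationary random medium, the absorptive part of the vacuum polarization controls the whole effective action at large scales. No gap is assumed and the result is non-perturbative. In two dimensions, absence of linear absorption forces the action to be a Chern–Simons action of integer level, for abelian and non-abelian fields of any amplitude. This covers every Fermi energy with finite localization length. For Anderson insulators in dimension $d$, the action at scale $\lambda$ is quadratic up to $o(\lambda^{d-4+\varepsilon})$.

## 1. Introduction

Duality turns a Fermi system into a gauge theory, whose action is obtained from the effective action $S(A)$ by a Fourier transformation. The method is useful when $S(A)$ is quadratic. Marchetti [1], reporting on [2,3], explains why this happens in the scaling limit for several systems. He also conjectures that the vacuum polarization classifies large-scale charge properties. For insulators and Hall fluids the argument requires a spectral gap and proceeds order by order in $A$.

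An Anderson insulator has no gap, and neither has a disordered sample on a Hall plateau. The same action is nevertheless expected [4]. The rigorous results in this regime concern the induced current: quantization of the Kubo conductance [5,6] and validity of Kubo's formula [7,8]. Slowly varying fields are also under control in gapped systems [9] and in one-dimensional metals [10]. To our knowledge, the effective action of a gapless insulator has not been derived.

Here we replace the gap by a condition on the vacuum polarization alone, and we control the full fermion determinant. The condition is necessary and sufficient for the suppression of pair creation. This proves a form of the conjecture of [1] for insulators of independent electrons. Interacting systems are not treated, and we work in real time.

The proof compares the system at two scales. It uses Bogoliubov's causality relation, as in the construction of Epstein and Glaser [11], together with gauge invariance.

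## 2. Effective action

Let $h$ be a uniformly bounded random self-adjoint operator of fixed finite range on $\ell^2(\mathbb Z^d;\mathbb C^q)$. We assume it is stationary: a measure-preserving action of $\mathbb Z^d$ on the disorder is implemented by lattice translations, possibly magnetic ones. The Fermi projection is $P=1(h\le E_F)$, and $P^\perp=1-P$. To include spin gauge fields we take $n$ identical species.

A *field* $A$ is a smooth compactly supported 1-form in $\xi=(t,x)\in\mathbb R^{1+d}$, with complex $n\times n$ matrix coefficients. It is *real* if these are hermitian, and *abelian* if $n=1$. As in [1], set $A^\lambda(\xi)=\lambda^{-1}A(\xi/\lambda)$. The minimally coupled Hamiltonian is

$$h_A(t)(x,y)=h(x,y)\otimes\mathcal P\exp\Big(i\int_y^xA^\lambda\Big)-\delta_{xy}A_0^\lambda(t,x),$$

with parallel transport along the straight segment at time $t$. The perturbation $V=h_A-h$ has finite rank. The scattering operator and the vacuum amplitude are

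$$U_\lambda(A)=\mathrm T\exp\Big(-i\int e^{ith}V(t)e^{-ith}dt\Big),\qquad Z_\lambda(A)=\det\big(1+P(U_\lambda(A)-1)P\big).$$

The effective action is $S_\lambda=-i\log Z_\lambda$, continued along the segment from $0$ to $A$. We write $U^{(j)}$ and $S^{(j)}$ for the $j$-th derivatives at $A=0$, and often omit $\lambda$. The term $L=S^{(1)}$ is the coupling to the equilibrium charge and current, and $\Pi=S^{(2)}$ is the vacuum polarization.

Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. For real $A$, the mean number of particle–hole pairs created is

$$\mathcal N_\lambda(A)=\|P^\perp UP\|_2^2=\tfrac12\|[U,P]\|_2^2.$$

Since $|Z|^2=\det(1-PU^*P^\perp UP)$, its lowest order is $\operatorname{Im}\Pi(A,A)=\frac12\|[U^{(1)}(A),P]\|_2^2$.

**Theorem 1.** *Let $\gamma>d-4$. The following are equivalent as $\lambda\to\infty$:*

*(i) $\mathbb E\operatorname{Im}\Pi_\lambda(A,A)=o(\lambda^\gamma)$ for every real abelian $A$;*

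*(ii) $\mathbb E\,\mathcal N_\lambda(A)=o(\lambda^\gamma)$ for every real abelian $A$.*

*If they hold, then for real abelian $A$*

$$\lambda^{-\gamma}\Big(S_\lambda(A)-L_\lambda(A)-\tfrac12\Pi_\lambda(A,A)\Big)\to0\quad\text{in probability}.\tag1$$

*For $\gamma\le0$ the amplitude of $A$ is arbitrary, and $S_\lambda(A)$ is defined with probability tending to one. For $\gamma>0$, (1) holds when $\|A\|_\infty$ is below a threshold that depends on the support but not on $\lambda$.*

In $d=2$ put

$$CS(A)=\frac1{4\pi}\int\operatorname{tr}\Big(A\wedge dA-\frac{2i}3A\wedge A\wedge A\Big).$$

**Theorem 2.** *Let $d=2$ and assume (i) with $\gamma=0$. There are integer-valued random variables $k_\lambda$, the same for all $n$ and all real $A$, such that*

$$e^{-iL_\lambda(A)}Z_\lambda(A)-e^{ik_\lambda CS(A)}\to0\quad\text{in probability}.$$

Let $\mathcal T(O)=\mathbb E\operatorname{tr}O(0,0)$ be the trace per unit volume for one species, and let $\nabla_iO=[x_i,O]$.

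**Theorem 3.** *a) Let $d=2$, let the disorder be ergodic, and suppose that the localization length is finite:*

$$\sum_x|x|^2\,\mathbb E|P(x,0)|^2<\infty.\tag2$$

*Then (i) holds with $\gamma=0$, and $k_\lambda$ converges in probability to the Chern number $k=2\pi i\,\mathcal T(P[\nabla_1P,\nabla_2P])$.*

*b) Let $q=1$, and let $h$ be a deterministic hopping term plus an i.i.d. potential with bounded density. Suppose that, for some $s\in(0,1)$, all $E$ near $E_F$ and all $\eta\ne0$,*

$$\mathbb E|(h-E-i\eta)^{-1}(x,y)|^s\le Ce^{-c|x-y|}.\tag3$$

*Then (i) holds for every $\gamma>d-4$.*

Condition (2) is the one under which the Kubo conductance is quantized in [5]. Condition (3) is the usual localization criterion [12]. In case b) the non-quadratic part of the action is smaller, by almost a factor $\lambda$, than the order $\lambda^{d-3}$ of the Maxwell term. For $d\le3$ it tends to zero at any amplitude.

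*Remark.* The restriction $\gamma>d-4$ cannot be dropped in general. A gapped system satisfies (i) for all $\gamma$, but in $d=4$ its action may contain a term $\int A\wedge dA\wedge dA$ of order one [13].

## 3. General features of the scattering operator

We call an operator *negligible* if its trace norm is $O(\lambda^{-\infty})$, uniformly in the disorder.

**1) Analyticity.** The operator $U(A)-1$ is an entire function of $A$ with values in the trace class. For $\lambda\ge\|A\|_\infty$ we have $\|V\|\le C\|A\|_\infty/\lambda$. If $A$ lasts for a time $\tau$, it follows that

$$\|U(A)^{\pm1}-1\|\le e^{C\tau\|A\|_\infty}-1.\tag4$$

**2) Gauge invariance.** If $g$ is invertible and equals $1$ outside a compact set, then $U(gAg^{-1}-i\,dg\,g^{-1})=U(A)$. Hence

$$DU(A)\big(d\chi+i[\chi,A]\big)=0,\qquad U^{(2)}(a,d\chi)=-U^{(1)}(i[\chi,a]).\tag5$$

**3) Causality.** If $A'$ is supported after some instant and $A''$ before it, splitting the evolution at that instant gives

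$$U(A+A'+A'')=U(A+A')\,U(A)^{-1}\,U(A+A'').\tag6$$

**4) Finite speed.** Conjugation with an exponential weight shows that the propagator of $h_A$ obeys $|u_A(t,t')(x,y)|\le Ce^{v|t-t'|-|x-y|}$. Here $v$ is independent of $A$ for $\lambda\ge\|A\|_\infty$.

Suppose that the supports of $a$ and $b$ are a fixed positive distance apart, and write $U_a=DU(A)a$. Then $a$ and $b$ can be split into finitely many pieces such that each pair of pieces, taken in a suitable order, satisfies

$$D^2U(A)(a,b)=U_aU^{-1}U_b+\text{negligible}.\tag7$$

Indeed, take pieces of small diameter. If one is later than the other, differentiate (6). Otherwise their spatial distance exceeds $v$ times their joint duration, and both sides are negligible.

**5) Change of scale.** Fix a small $r_0$, and put $\ell=\lceil r_0\lambda\rceil$ and $r=\ell/\lambda$. For $\alpha\in\mathbb Z^{1+d}$ let

$$(T_\alpha A)(\xi)=rA(r\alpha+r\xi).$$

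The pair $(U_\lambda(A),P)$ is unitarily equivalent to $(U_\ell(T_\alpha A),P)$ for a translated disorder. The time translation is implemented by a function of $h$, so it commutes with $P$.

We use a partition of unity $\zeta_\alpha(\xi)=\zeta(\xi/r-\alpha)$, where $\zeta$ is a product function supported in $(-1,1)^{1+d}$. Define $\zeta'_\alpha$ likewise from a cutoff $0\le\zeta'\le1$ equal to $1$ on $[-2,2]^{1+d}$.

Fix a sufficiently large cube $Q$, a number $M>0$, and $m=d+2$. Let $\mathcal B$ be the set of complex fields supported in $Q$ with $\|A\|_{C^m}\le M$. The number of cells $\alpha$ meeting $Q$ is $O(r^{-d-1})$. For these cells put

$$\varphi_\alpha[A](\xi)=\eta_Q(\xi)\,A_\mu(r\alpha)\,(\xi-r\alpha)^\mu,$$

where $\eta_Q$ is a fixed cutoff equal to $1$ near $Q$. The field $A-d\varphi_\alpha[A]$ vanishes at $r\alpha$. Therefore, for $A\in\mathcal B$,

$$T_\alpha(\zeta_\alpha A),\ T_\alpha(\zeta'_\alpha A)\in Cr\,\mathcal B,\qquad T_\alpha\big(\zeta'_\alpha(A-d\varphi_\alpha[A])\big)\in Cr^2\,\mathcal B.\tag8$$

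Constants denoted by $C$ are independent of $r_0$, while those denoted by $C'$ may depend on it. We shall repeatedly use that a locally bounded function $f\ge0$ satisfying

$$f(\lambda)\le\tfrac12f(\ell)+o(1)\tag9$$

tends to zero.

## 4. Pair creation

Define the seminorm $N(O)=(\mathbb E\|[O,P]\|_2^2)^{1/2}$. It has two properties.

- *Leibniz rule:* $N(OO')\le N(O)\|O'\|+\|O\|N(O')$, with operator norms bounded uniformly in the disorder.
- *Orthogonality:* if the $O_\beta$ are supported in sets of sites with bounded overlap, then $N(\sum O_\beta)^2\le C\sum N(O_\beta)^2$. This holds because each matrix element receives contributions from boundedly many $[O_\beta,P]$.

Put $\kappa=(\gamma+4-d)/2>0$ and, for $j=1,2$,

$$\Phi_j(\lambda)=\lambda^{-\gamma/2}\sup_{a_i\in\mathcal B}N\big(U_\lambda^{(j)}(a_1,\dots,a_j)\big),\qquad\Phi(\lambda)=\lambda^{-\gamma/2}\sup_{A\in\mathcal B}N\big(U_\lambda(A)\big).$$

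These functions are locally bounded. We show that either (i) or (ii) makes them tend to zero, for every $n$.

**First order.** Let $\mathcal A$ be the finite family of real abelian fields $\zeta(\xi)\xi^\beta d\xi^\mu$ with $|\beta|<m$. Write $a=\sum\zeta_\alpha a$, and replace $a$ in each cell by its Taylor polynomial of degree $m-1$.

Under $T_\alpha$ the polynomial part becomes a combination of elements of $\mathcal A$ with bounded matrix coefficients. The remainder lies in $Cr^{m+1}\mathcal B$. Since $m-d+\gamma/2\ge\kappa$,

$$\Phi_1(\lambda)\le Cr^\kappa\Phi_1(\ell)+C'\max_{e\in\mathcal A}\ell^{-\gamma/2}N\big(U^{(1)}_\ell(e)\big).\tag{10}$$

**Second order.** For $a,b\in\mathcal B$ put $b_\alpha=b-d\varphi_\alpha[b]$, and write

$$U^{(2)}(a,b)=\sum_\alpha U^{(2)}\big(\zeta_\alpha a,\ d\varphi_\alpha[b]+(1-\zeta'_\alpha)b_\alpha+\zeta'_\alpha b_\alpha\big).$$

The first contribution is a first-order operator, by (5). The second is a sum of products of first-order operators, by (7). After a partition of unity and translations, both are controlled by $C'\Phi_1(\lambda)+o(1)$.

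In the third contribution, (8) bounds the seminorm of each term by $Cr^3\ell^{\gamma/2}\Phi_2(\ell)$. Consider the $O(r^{-d})$ terms with a given time index $\alpha_0$. After a common time translation they are supported, up to negligible errors, in cubes of side $C\ell$ with bounded overlap. By orthogonality their sum costs only a factor $Cr^{-d/2}$. There are $O(r^{-1})$ values of $\alpha_0$, so

$$\Phi_2(\lambda)\le Cr^\kappa\Phi_2(\ell)+C'\Phi_1(\lambda)+o(1).\tag{11}$$

**All orders.** Let $\vartheta_j(t)=\sum_{\alpha_0=j}\zeta_\alpha$ and $A_{\le j}=\sum_{i\le j}\vartheta_iA$. By (6),

$$U(A_{\le j+1})=U\big((\vartheta_j+\vartheta_{j+1})A\big)\,U(\vartheta_jA)^{-1}\,U(A_{\le j}).$$

Thus $U(A)$ is a product of $O(r^{-1})$ factors $U(B)^{\pm1}$, each of norm at most $e^{Cr}$. The Leibniz rule gives $N(U(A))\le Cr^{-1}\max_BN(U(B))$.

After a time translation, $B^\lambda$ is supported in $|t|\le2\ell$. Put $w=8v+1$. By finite speed and Duhamel's formula, the row and column of $U(B)$ at a site depend only on the field within distance $w\ell$ of that site, up to negligible errors.

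Tile the lattice with cubes $D_\beta$ of side $\ell$, and choose two smooth spatial cutoffs on that scale. The cutoff $\psi_\beta$ equals $1$ within distance $w\ell$ of $D_\beta$ and vanishes beyond $2w\ell$. The cutoff $\psi'_\beta$ equals $1$ within distance $(4w+d)\ell$. For $x\in D_\beta$ and $y\in D_{\beta'}$, up to negligible errors,

$$[U(B),P](x,y)=\begin{cases}[U(\psi'_\beta B),P](x,y),&\operatorname{dist}(D_\beta,D_{\beta'})\le3w\ell,\\ [U(\psi_\beta B)+U(\psi_{\beta'}B),P](x,y),&\text{otherwise.}\end{cases}$$

For the second line, write $[U,P]=(U-1)P-P(U-1)$. Column $y$ of $U(\psi_\beta B)-1$ and row $x$ of $U(\psi_{\beta'}B)-1$ are negligible. Summing the squares of the matrix elements gives

$$N(U(B))^2\le C\sum_\beta\Big(N(U(\psi_\beta B))^2+N(U(\psi'_\beta B))^2\Big)+O(\lambda^{-\infty}).$$

The sum has $O(r^{-d})$ nonzero terms. At scale $\ell$ each of its fields lies in $Cr\mathcal B$. By Cauchy's estimate, the part of $U$ of order three and higher then has seminorm at most $Cr^3\ell^{\gamma/2}\Phi(\ell)$. Hence

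$$\Phi(\lambda)\le Cr^\kappa\Phi(\ell)+C'\big(\Phi_1(\ell)+\Phi_2(\ell)\big)+o(1).\tag{12}$$

**Conclusion.** Fix $r_0$ so that $Cr^\kappa\le1/8$ for large $\lambda$. Under (i), the last term of (10) is $o(1)$. Under (ii) it is at most $C'\delta\,\Phi(\ell)+o(1)$ for every small $\delta$, because Cauchy's estimate gives

$$N(U_\ell^{(1)}(e))\le\delta^{-1}N(U_\ell(\delta e))+C\delta\,\ell^{\gamma/2}\Phi(\ell).$$

Take $\delta=\epsilon^3$ with $\epsilon$ small. By (10)–(12), the function $\Phi_1+\epsilon\Phi_2+\epsilon^2\Phi$ satisfies (9), so it tends to zero. This proves that (i) and (ii) are equivalent.

Since $Q$ and $M$ can be taken arbitrarily large, we have also proved

$$N(U_\lambda(A))=o(\lambda^{\gamma/2})\tag{13}$$

uniformly for complex fields bounded in $C^m$ with a common support. By Cauchy's formula, (13) holds for $U_a$ as well. It also holds with a supremum inside the expectation, taken over a compact subset of a finite-dimensional space of fields.

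## 5. Quadratic action

For given $\lambda$ and disorder, call $A$ *regular* if $PUP$ has an inverse $G$ on the range of $P$ with $\|G\|\le2$. We extend $G$ by zero.

By (4), all complex fields with a given support and small sup norm are regular. A real field is regular whenever $\|[U,P]\|_2\le1/2$. For regular $A$ define the current

$$J(A;a)=DS(A)a=-i\operatorname{Tr}(GU_a).$$

**Locality.** For a pair of pieces as in (7), up to $O(\lambda^{-\infty})$,

$$D^2S(A)(a,b)=-i\operatorname{Tr}\big(GU_a(U^{-1}-G)U_b\big).$$

From $GUP=PUG=P$ we obtain

$$U^{-1}-G=(1-GU)P^\perp U^{-1}P^\perp(1-UG).$$

The trace therefore contains two off-diagonal factors, and is bounded by

$$C\big(\|[U,P]\|_2+\|[U_a,P]\|_2\big)\big(\|[U,P]\|_2+\|[U_b,P]\|_2\big).$$

By (13), if $a$ and $b$ have separated supports, then

$$\mathbb E\big[1_{A\text{ regular}}\,|D^2S(A)(a,b)|\big]=o(\lambda^\gamma).\tag{14}$$

The estimate is uniform on bounded sets of fields, at fixed separation.

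Put $A_\alpha=\zeta'_\alpha A$, and integrate (14) along the segment from $A$ to $A_\alpha$. This gives

$$J(A;a)=\sum_\alpha J(A_\alpha;\zeta_\alpha a)+o(\lambda^\gamma).\tag{15}$$

For abelian fields we may first replace $A$ by $A-d\varphi_\alpha[A]$. So (15) also holds with $A_\alpha=\zeta'_\alpha(A-d\varphi_\alpha[A])$.

The error in (15) is estimated in $L^1$, on the event that the segments used consist of regular fields. For small complex $A$ this event is certain. By Cauchy's formula, (15) then holds for each homogeneous part in $A$. By homogeneity it holds for these parts at any amplitude.

**Proof of (1).** Let $\mathcal R(A;a)=J(A;a)-L(a)-\Pi(A,a)$, which also satisfies (15). With $M$ small, put

$$\Psi(\lambda)=\lambda^{-\gamma}\sup_{A,a\in\mathcal B}\mathbb E|\mathcal R_\lambda(A;a)|.$$

Use the second choice of $A_\alpha$. The remainder $\mathcal R$ is linear in $a$ and vanishes to second order in $A$. By (8) and the Schwarz lemma, each cell contributes at most $Cr\,(r^2)^2\ell^\gamma\Psi(\ell)$. Hence

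$$\Psi(\lambda)\le Cr^{2\kappa}\Psi(\ell)+o(1),$$

and $\Psi\to0$ by (9).

Now let $A$ be as in Theorem 1, with support in $Q$. Take $r_0$ so small that every $T_\alpha A_\alpha$ lies in $\mathcal B$. We apply (15) to $sA$ for $0\le s\le1$.

If $\gamma>0$, all the fields involved are regular because $\|A\|_\infty$ is small. If $\gamma\le0$, they are all regular with probability tending to one. Indeed, they are real and form finitely many two-parameter families, so (13) applies.

On this event, (15) and $\Psi\to0$ give $\mathcal R(sA;A)=o(\lambda^\gamma)$ in $L^1$, uniformly in $s$. Integration over $s$ proves (1). ∎

## 6. Chern–Simons action and bosonization

We prove Theorem 2. Here $d=2$ and $\gamma=0$, and $\approx$ means that the difference tends to zero in probability.

**Orders four and higher.** Repeat the last argument for general $n$. Use $A_\alpha=\zeta'_\alpha A$, and subtract from $J$ its Taylor polynomial of degree two in $A$. The contraction factor is now $Cr^{-3}\cdot r\cdot r^3=Cr$. Thus, for every real $A$,

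$$S(A)\approx L(A)+\tfrac12\Pi(A,A)+\tfrac16S^{(3)}(A,A,A).\tag{16}$$

**Reduction to the diagonal.** For $j=2,3$, regard $S^{(j)}$ as a distribution in $\xi_1,\dots,\xi_j$. Let $p$ be a monomial of degree $4-j$ in the differences $\xi_i-\xi_1$, and set

$$f(\lambda)=\sup_{a_i\in\mathcal B}\mathbb E\big|S_\lambda^{(j)}(p\,a_1\otimes\dots\otimes a_j)\big|.$$

Decompose $a_1=\sum\zeta_\alpha a_1$. By (14) and its derivative in $A$, we may multiply the other arguments by $\zeta'_\alpha$ at a cost $o(1)$. Rescaling gives

$$f(\lambda)\le Cr^{-3}r^jr^{4-j}f(\ell)+o(1),$$

so $f\to0$.

A test kernel $K$ vanishing to order $4-j$ on the diagonal is a finite sum of such monomials times test kernels. Expanding the latter in Fourier series, with cutoffs, writes them as absolutely convergent sums of tensor products. Therefore

$$S^{(j)}(K)\approx0\quad\text{if }K\text{ vanishes to order }4-j\text{ on the diagonal}.\tag{17}$$

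**Second order.** First let $n=1$. Fix an open ball containing the supports under consideration. Let $\hat\xi^\rho$ be compactly supported functions equal to $\xi^\rho$ on this ball, and put

$$c^{\mu\rho\nu}(\phi)=\Pi(\phi\,d\xi^\mu,\ \hat\xi^\rho d\hat\xi^\nu).$$

Since $\Pi(a,d\chi)=0$, this is antisymmetric in $\rho,\nu$. In $a(\xi_1)\otimes b(\xi_2)$, expand $b$ to first order around $\xi_1$. The constant term is a pure gauge in $\xi_2$, and (17) removes the remainder. Hence

$$\Pi(a,b)\approx c^{\mu\rho\nu}(a_\mu\partial_\rho b_\nu).$$

We now use $\Pi(a,b)=\Pi(b,a)$ with $b=\phi\,d\xi^\nu$. Taking $a=d\xi^\mu$ near the support of $\phi$ gives $c^{\mu\rho\nu}(\partial_\rho\phi)\approx0$. Taking $a=\xi^\tau d\xi^\mu$ there gives

$$c^{\nu\tau\mu}(\phi)\approx c^{\mu\rho\nu}(\xi^\tau\partial_\rho\phi)\approx-c^{\mu\tau\nu}(\phi).$$

So $c$ is asymptotically totally antisymmetric. Moreover $c^{012}$ vanishes asymptotically on derivatives, and hence on all test functions of integral zero.

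Fix real $a^0,b^0$ with $\int a^0\wedge db^0=2\pi$, and put $c_\lambda=\operatorname{Re}\Pi_\lambda(a^0,b^0)$. The imaginary part tends to zero by (i). We conclude that

$$\Pi(a,b)\approx\frac{c_\lambda}{2\pi}\int\operatorname{tr}(a\wedge db).\tag{18}$$

This extends to all $n$, because $\Pi(a\otimes X,b\otimes X')=\operatorname{tr}(XX')\,\Pi(a,b)$.

**Third order.** The functional $\Delta=S-c_\lambda CS$ is invariant under infinitesimal gauge transformations, and $\Delta^{(2)}\approx0$. Its Ward identity gives

$$\Delta^{(3)}(a,b,d\chi)=-\Delta^{(2)}(i[\chi,a],b)-\Delta^{(2)}(a,i[\chi,b])\approx0.$$

By (17), a scalar function can be moved from one argument of $S^{(3)}$ to another. For $CS^{(3)}$ this is exact. So, for any matrix $X$,

$$\Delta^{(3)}(a,b,\phi X\,d\xi^\nu)\approx\Delta^{(3)}\big(\phi a,b,d(X\hat\xi^\nu)\big)\approx0.$$

Together with (16), this yields $S(A)\approx L(A)+c_\lambda CS(A)$.

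**Quantization.** Since the amplitude is arbitrary, we can use the large gauge transformations of [14]. Take $n=2$ and $A=-i\,dg\,g^{-1}$, where $g:\mathbb R^3\to SU(2)$ has degree one and equals $1$ outside a compact set.

Then $Z(A)=1$ by gauge invariance, $L(A)=0$ because $A$ is traceless, and $CS(A)=\pm2\pi$. Thus $e^{2\pi ic_\lambda}\approx1$, and we take $k_\lambda$ to be an integer nearest to $c_\lambda$. ∎

*Remark (the bosonized action).* Suppose that $k_\lambda\to k\neq0$, as in Theorem 3a for a non-zero Chern number. Let $\mathcal V$ be a finite-dimensional space of real abelian fields on which $\int A\wedge dA'$ is non-degenerate. Since $|Z_\lambda|\le1$ and Theorem 2 holds at all amplitudes, dominated convergence lets the scaling limit pass through the duality transformation:

$$\int_{\mathcal V}dA\;e^{-iL_\lambda(A)}Z_\lambda(A)\,e^{-i\int A\wedge dB}\ \longrightarrow\ \text{const}\cdot\exp\Big(-\frac{i\pi}k\int B\wedge dB\Big).$$

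The convergence is in probability, after testing against any Schwartz function of $B\in\mathcal V$.

## 7. Localized electrons

We prove Theorem 3. By Theorem 1, only the first order in $A$ has to be examined. Let $A$ be real and abelian, and put $\theta(x,y)=\int_y^xA^\lambda$. The voltage along a segment and the flux through a triangle are

$$\mathcal E(x,y)=\dot\theta(x,y)-A_0^\lambda(x)+A_0^\lambda(y),\qquad\mathcal F(x,z,y)=\theta(x,z)+\theta(z,y)-\theta(x,y).$$

Let $\mathcal L=[h,\cdot\,]$ and $X(x,y)=i\theta(x,y)P(x,y)$, and let $V^{(1)}$ be the linear part of $V$. Using $[h,P]=0$ one finds

$$\dot X+i\mathcal LX+i[V^{(1)},P]=Y,$$

$$Y(x,y)=i\mathcal E(x,y)P(x,y)-\sum_z\mathcal F(x,z,y)\big(h(x,z)P(z,y)-P(x,z)h(z,y)\big).\tag{19}$$

The first-order variation $P'(t)$ of the evolved Fermi projection solves the same equation with $Y=0$. Therefore

$$P'=X-W,\qquad W(t)=\int_{-\infty}^te^{-i(t-t')\mathcal L}Y(t')\,dt',\qquad[U^{(1)},P]=-\int e^{it\mathcal L}Y(t)\,dt.\tag{20}$$

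Each triangle in (19) has one bounded side. So, for $x-y=u$, the quantities $\mathcal E$ and $\mathcal F$ are at most $C\lambda^{-2}\min(1+|u|,\lambda)$. They vanish except for $C\lambda^{d-1}(\lambda+|u|)$ values of $x$. Hence

$$\sum_x\big(|\mathcal E|^2+|\mathcal F|^2\big)\le C\lambda^{d-4}(1+|u|)^2,\qquad\text{and likewise}\quad\sum_x|\theta|^2\le C\lambda^{d-2}|u|^2.\tag{21}$$

**a) Finite localization length.** In this part, errors are measured in the norm $(\mathbb E\|\cdot\|_2^2)^{1/2}$, uniformly in time. Let $L^2(\mathcal T)$ be the Hilbert space of stationary kernels $O$ with $\mathcal T(O^*O)<\infty$. Bounded kernels of finite range are dense in it, and (2) says that $\nabla_iP$ belongs to it. Write $f_\lambda=f(t/\lambda,x/\lambda)$ for a test function $f$. The operator $f_\lambda O$ has norm at most $C\lambda\,\mathcal T(O^*O)^{1/2}$.

Apply Taylor's formula at fixed $u$, and then dominated convergence using (2) and (21). With $F=dA$ this gives

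$$Y=\lambda^{-2}\sum_{\mu<\nu}(F_{\mu\nu})_\lambda\,O^{\mu\nu}+o(\lambda^{-1}),\qquad O^{\mu\nu}\in L^2(\mathcal T),$$

$$X=i\lambda^{-1}(A_l)_\lambda\nabla_lP+o(1),\qquad[f_\lambda,P]=\lambda^{-1}(\partial_if)_\lambda\nabla_iP+o(1).\tag{22}$$

The last relation implies $[f_\lambda O,P]=f_\lambda[O,P]+o(\lambda)$, first for bounded $O$ and then, by density, for all $O\in L^2(\mathcal T)$.

We now solve the commutator equation approximately, as in the adiabatic theorem without a gap [15]. The operator $\mathcal L$ is bounded and self-adjoint on $L^2(\mathcal T)$. An element of its kernel commutes with $P$, and is therefore orthogonal to $[O,P]$. So $[O,P]$ lies within $\epsilon$ of $\mathcal LO'$ for some bounded $O'$ of finite range.

We have $f_\lambda\mathcal LO'=\mathcal L(f_\lambda O')+O(1)$. Integration by parts gives $\int^te^{it'\mathcal L}\mathcal L(f_\lambda O')\,dt'=O(\lambda)$. Since the field lasts for a time $O(\lambda)$, we obtain $N(W(t))\le C\epsilon+o(1)$. As $\epsilon$ is arbitrary,

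$$\sup_tN(W(t))\to0.\tag{23}$$

The operator $[U^{(1)},P]$ is off-diagonal with respect to $P$. So (20) gives $N(U^{(1)})=N(W(t))$ for late $t$, and (i) follows.

To find the level, take $a=a_0\,dt$ real. The second-order Dyson formula reads

$$\Pi(a,A)=\int\operatorname{Tr}(a_0^\lambda P')\,dt-i\operatorname{Tr}\big(PU^{(1)}(A)P^\perp U^{(1)}(a)\big).$$

The last term tends to zero by (i). Since $P'$ is off-diagonal,

$$\operatorname{Tr}(a_0^\lambda P')=-\operatorname{Tr}\big([a_0^\lambda,P]\,[X-W,P]\big).$$

The contribution of $W$ to the integral tends to zero by (23). By (22) and the mean ergodic theorem,

$$\Pi(a,A)\to-i\,\mathcal T\big(P[\nabla_iP,\nabla_lP]\big)\int\partial_ia_0\,A_l\,d^3\xi=\frac k{2\pi}\int a\wedge dA.$$

Comparison with (18) gives $k_\lambda\to k$ in probability.

**b) Anderson insulators.** We use three known estimates. Here $I$ is an interval and $h_\Lambda$ is the restriction of $h$ to a box.

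- Condition (3) implies $\mathbb E|1(h\le E)(x,y)|\le Ce^{-c|x-y|}$, uniformly for $E$ near $E_F$ [6].
- Wegner's estimate states that $\mathbb E\,1(h\in I)(x,x)\le C|I|$ [16].
- Minami's estimate states that $h_\Lambda$ has two or more eigenvalues in $I$ with probability at most $C|I|^2|\Lambda|^2$ [17].

The argument follows the proof of the Mott bound in [18]. Put $\omega=\lambda^{\epsilon-1}$. Let $P_+$ and $P_-$ be the spectral projections of $h$ on $(E_F,E_F+\omega]$ and $(E_F-\omega,E_F]$. We claim that

$$\mathbb E\big[P_+(x,x)P_-(y,y)\big]\le C\omega^2\lambda^{2d\epsilon}\qquad\text{for }|x-y|\le3\lambda^\epsilon.\tag{24}$$

By Wegner's estimate, energies within $\omega^2$ of $E_F$ contribute $O(\omega^2)$. Bound the rest of $P_\pm$ by smooth functions $0\le f_\pm(h)\le1$, supported in $0<\pm(E-E_F)<2\omega$, whose derivatives grow polynomially in $\lambda$.

Let $\Lambda$ be a box of side $20\lambda^\epsilon$ centred at $x$. The resolvent identity and (3) give

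$$\mathbb E\big|\big((h-z)^{-1}-(h_\Lambda-z)^{-1}\big)(x,x)\big|\le C|\operatorname{Im}z|^{-2}e^{-c'\lambda^\epsilon}$$

for $z$ near $E_F$, and the same holds at $y$. By the Helffer–Sjöstrand formula we may replace $f_\pm(h)$ by $f_\pm(h_\Lambda)$, with error $O(\lambda^{-\infty})$. The resulting product vanishes unless $h_\Lambda$ has two eigenvalues within $2\omega$ of $E_F$. Minami's estimate then proves (24).

Now decompose $P^\perp YP$ into $P_+YP_-$ and a remainder, on which $\mathcal L\ge\omega$. For the remainder, each integration by parts in (20) gains a factor $(\lambda\omega)^{-1}=\lambda^{-\epsilon}$. Hence

$$\mathbb E\operatorname{Im}\Pi(A,A)\le C\lambda^2\sup_t\mathbb E\operatorname{Tr}(P_+YP_-Y^*)+O(\lambda^{-\infty}).$$

By exponential decay we may truncate all four kernels at distance $\lambda^\epsilon$. The trace then has $O(\lambda^{d+3d\epsilon})$ terms, and the entries of $Y$ are $O(\lambda^{\epsilon-2})$. Using $|P_\pm(x,x')|\le P_\pm(x,x)+P_\pm(x',x')$ and (24), we get

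$$\mathbb E\operatorname{Im}\Pi_\lambda(A,A)\le C\lambda^{d-4+(5d+4)\epsilon}.$$

Since $\epsilon$ is arbitrary, this proves b). ∎

*Remark.* Condition (2) is close to necessary. Take $A=f(t)g(x)\,dt$ with $\int f=1$ and $g=1$ on a sufficiently large ball. By finite speed, $U^{(1)}(A)$ acts as $i$ on $|y|\le\lambda$ and as $0$ on $|x|\ge C\lambda$, up to negligible errors. The corresponding block of $[U^{(1)},P]$ is then $-iP$. So in $d=2$, condition (i) with $\gamma=0$ forces the dyadic blocks of the series (2) to tend to zero, while (2) asks that they be summable.

## References

[1] P.A. Marchetti, *Bosonization and duality in condensed matter systems*, hep-th/9511100.

[2] J. Fröhlich, R. Götschmann, P.A. Marchetti, J. Phys. **A28** (1995), 1169; Commun. Math. Phys. **173** (1995), 417.

[3] J. Fröhlich, U.M. Studer, Rev. Mod. Phys. **65** (1993), 733.

[4] J. Fröhlich, arXiv:1802.01385; see also arXiv:2603.25346.

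[5] J. Bellissard, A. van Elst, H. Schulz-Baldes, J. Math. Phys. **35** (1994), 5373.

[6] M. Aizenman, G.M. Graf, J. Phys. **A31** (1998), 6783.

[7] J.-M. Bouclet, F. Germinet, A. Klein, J. Schenker, J. Funct. Anal. **226** (2005), 301.

[8] W. De Roeck, A. Elgart, M. Fraas, *Derivation of Kubo's formula for disordered systems at zero temperature*, arXiv:2203.03786.

[9] S. Teufel, arXiv:1708.03581; J. Henheik, S. Teufel, arXiv:2012.15239.

[10] M. Porta, H.P. Singh, arXiv:2411.04023; M. Porta, G. Scola, H.P. Singh, arXiv:2509.08665.

[11] H. Epstein, V. Glaser, Ann. Inst. H. Poincaré **A19** (1973), 211.

[12] M. Aizenman, S. Molchanov, Commun. Math. Phys. **157** (1993), 245.

[13] M. Golterman, K. Jansen, D. Kaplan, Phys. Lett. **B301** (1993), 219.

[14] S. Deser, R. Jackiw, S. Templeton, Ann. Phys. **140** (1982), 372.

[15] J.E. Avron, A. Elgart, Commun. Math. Phys. **203** (1999), 445.

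[16] F. Wegner, Z. Phys. **B44** (1981), 9.

[17] N. Minami, Commun. Math. Phys. **177** (1996), 709. For general hopping: G.M. Graf, A. Vaghi, Lett. Math. Phys. **79** (2007), 17; J.-M. Combes, F. Germinet, A. Klein, J. Stat. Phys. **135** (2009), 201.

[18] A. Klein, O. Lenoble, P. Müller, Ann. Math. **166** (2007), 549.
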